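\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\title{A short proof that Dirac subgraphs of powers of cycles are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

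\begin{abstract}
We give a short proof that, for large $k$, minimum degree $k+k^{3/4}\log k$ forces a Hamilton cycle in a spanning subgraph of the $k$th power of a cycle. This implies the theorem of Lang, M\"uyesser, Schacht, and Schildkraut, with a smaller error term and without absorption or the nibble method.
\end{abstract}

\maketitle

\section{Introduction}

How many edges may be deleted at each vertex of a graph before all of its Hamilton cycles are lost? This is the question of \emph{local resilience}. For complete graphs the answer is Dirac's theorem~\cite{Dirac}: a graph with $n\geq3$ vertices and minimum degree at least $n/2$ is Hamiltonian. Call a spanning subgraph of a graph an \emph{$\alpha$-subgraph} if every vertex keeps at least an $\alpha$-fraction of its degree. Hamiltonicity is known to survive in all $(1/2+\eps)$-subgraphs of suitable random~\cite{LS} and pseudorandom~\cite{DKLMPS} graphs.

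Motivated by random geometric graphs, Espuny D\'iaz, Lichev, and Wesolek~\cite{ELW} asked about a host graph which expands poorly. The \emph{$k$th power} $C_n^k$ of the cycle $C_n$ joins any two vertices whose distance in $C_n$ is at most $k$.

\begin{conjecture}[{\cite[Conjecture 1.13]{ELW}}]\label{conj}
If $n\geq3$ and $1\leq k\leq n/2$, then every spanning subgraph of $C_n^k$ with minimum degree at least $k+1$ is Hamiltonian.
\end{conjecture}

They proved the case $k=2$. Espuny D\'iaz, Gupta, Mergoni Cecchelli, Parczyk, and Sgueglia~\cite{EGMPS} obtained an analogue for powers of paths, in which the vertices near the ends must keep a larger share of their edges. The asymptotic form of the conjecture was then established by Lang, M\"uyesser, Schacht, and Schildkraut.

\begin{theorem}[{\cite[Theorem 1.2]{LMSS}}]\label{thm:LMSS}
For some constant $k_0$, the following holds. If $\eps>0$ and $n\geq k\geq\max\{\eps^{-121},k_0\}$, then every $(1/2+\eps)$-subgraph of $C_n^k$ is Hamiltonian.
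\end{theorem}

Our purpose is to give a short proof of Theorem~\ref{thm:LMSS}. The argument yields the following stronger statement.

\begin{theorem}\label{thm:main}
If $k$ is sufficiently large and $n\geq 2k+1$, then every spanning subgraph of $C_n^k$ with minimum degree at least $k+k^{3/4}\log k$ is Hamiltonian.
\end{theorem}

\noindent Conjecture~\ref{conj} itself is not resolved here.

\subsection{Relation to earlier proofs}

The proof in~\cite{LMSS} extracts a regular subgraph, splits it into random classes, and uses a nibble to find almost perfect matchings between consecutive classes. The resulting paths are ordered and linked through a reservoir, and the unused part of the reservoir is absorbed.

We keep the idea of stacking matchings between random classes, which~\cite{LMSS} takes from~\cite{MMPS}. We also keep the method of~\cite[Sections 3 and 4]{LMSS} for building paths out of common neighbors of nearby vertices. The main new point is that the matchings can be made \emph{perfect}. If each class takes exactly one vertex from each of a sequence of short blocks, then two classes span a bipartite version of the original problem. There the sharp degree condition gives a perfect matching by a few lines of counting (Proposition~\ref{prop:hall}, which extends~\cite[Proposition 6.1]{LMSS}). The regular subgraph and the nibble are thus unnecessary. Moreover, the endpoints of the paths are known in advance, so they can be joined by a fixed chain of $4$-cycles. This replaces the path ordering, the reservoir, and the absorber.

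The plan of completing a prebuilt flexible structure by perfect matchings is due to earlier authors; see the use of sorting networks by Hyde, Morrison, M\"uyesser, and Pavez-Sign\'e~\cite{HMMP}. Our chain is a simple kind of \emph{Hamilton router}, as used by Bowtell, Montgomery, M\"uyesser, and Pokrovskiy~\cite[Section 3.1]{BMMP} and by M\"uyesser~\cite{M}. The cycle-merging argument behind it is classical; compare Kotzig~\cite{Kotzig}.

\section{Proof overview}

Here we state four lemmas and derive both theorems from them.

\subsection{Notation}

Let $G$ be a graph as in Theorem~\ref{thm:main}, with vertex set $V=\{0,\ldots,n-1\}$ in cyclic order. We write $N(z)$ for the neighborhood of $z$ in $G$ and $\dist$ for distance in $C_n$. An \emph{interval} is a set of consecutive vertices of $C_n$, possibly empty or all of $V$. We assume throughout that $k$ is large. All implied constants are absolute, and in particular independent of $n$.

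Put $s=k^{3/4}\log k$, so that $\delta(G)\geq k+s$ and $k^{3/4}=o(s)$. Let $c$ be the least odd integer with $c\geq\sqrt k$. Since $c$ is odd, we can write
\[
n=mc+r,\qquad\text{with $r$ even and } 0\leq r<2c.
\]
For $0\leq j<m$, the $j$th \emph{anchor} is the vertex $p_j=jc$. Such indices $j$ are read modulo $m$. The gap between consecutive anchors is $c$, except for one gap of $c+r$. Hence, for every interval $I$ and every $\rho\geq0$,
\begin{equation}\label{eq:anchors}
\text{at most }\frac{\abs I+2\rho}{c}+1\text{ anchors lie within distance $\rho$ of $I$.}
\end{equation}

\begin{definition}
A \emph{layer} is a set $X=\{x_0,\ldots,x_{m-1}\}$ of $m$ vertices such that
\begin{enumerate}[(L1)]
\item $\dist(x_j,p_j)\leq s/10$ for every $j$, and
\item every vertex of $G$ has at least $(k+s/2)/c$ neighbors in $X$.
\end{enumerate}
A set $W\subseteq V$ is \emph{$w$-sparse} if $\abs{W\cap I}\leq w\abs I/c+s/50$ for every interval $I$.
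\end{definition}

\subsection{Proof sketch}

We cover most of $G$ by layers. The first lemma supplies them, even after a sparse set of the right size has been removed.

\begin{lemma}[Layer decomposition]\label{lem:decomp}
Let $w$ be an integer with $0\leq w\leq 3k^{1/4}$, and let $W$ be a $w$-sparse set of size $wm+r$. Then $V\setminus W$ can be partitioned into $c-w$ layers.
\end{lemma}

The second lemma turns a sequence of layers into paths from the first layer to the last.

\begin{lemma}[Layer matching]\label{lem:matching}
There is a perfect matching in $G$ between any two disjoint layers.
\end{lemma}

We do not control how these paths pair up their endpoints. The following structure, shown in Figure~\ref{fig:router}, handles every pairing.

\begin{definition}\label{def:router}
Let $A=\{a_0,\ldots,a_{m-1}\}$ and $B=\{b_0,\ldots,b_{m-1}\}$ be disjoint layers. A set $W\supseteq A\cup B$ is an \emph{$(A,B)$-router} if $W\setminus(A\cup B)$ can be partitioned into paths $Q_0,\ldots,Q_{m-1}$ of $G$ such that, for every $j$, the path $Q_j$ has distinct endpoints $v_j$ and $u_{j+1}$, and $a_ju_jb_jv_j$ is a $4$-cycle of $G$.
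\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85, dot/.style={circle,fill,inner sep=1.6pt}]
\foreach \j in {0,1,2}{
  \node[dot,label=below:{$u_{\j}$}] (u\j) at (4.5*\j,0) {};
  \node[dot,label=above:{$a_{\j}$}] (a\j) at (4.5*\j+1,0.8) {};
  \node[dot,label=below:{$b_{\j}$}] (b\j) at (4.5*\j+1,-0.8) {};
  \node[dot,label=below:{$v_{\j}$}] (v\j) at (4.5*\j+2,0) {};
  \draw (u\j)--(a\j)--(v\j)--(b\j)--(u\j);
}
\draw[dashed] (-1.8,0)--node[above]{$Q_{m-1}$}(u0);
\draw[dashed] (v0)--node[above]{$Q_0$}(u1);
\draw[dashed] (v1)--node[above]{$Q_1$}(u2);
\draw[dashed] (v2)--node[above]{$Q_2$}(12.8,0);
\end{tikzpicture}
\caption{Part of a router. Dashed lines represent paths.}
\label{fig:router}
\end{figure}

\begin{lemma}[Closing the cycle]\label{lem:close}
Let $W$ be an $(A,B)$-router. If $(V\setminus W)\cup A\cup B$ can be partitioned into $m$ paths of $G$, each with one endpoint in $A$ and the other in $B$, then $G$ is Hamiltonian.
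\end{lemma}

Finally, there is a router to which Lemma~\ref{lem:decomp} applies.

\begin{lemma}[Router construction]\label{lem:router}
Let $w=2\ceil{k^{1/4}}+3$. For any disjoint layers $A$ and $B$, there is a $w$-sparse $(A,B)$-router of size $wm+r$.
\end{lemma}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Any set of $r$ vertices is $0$-sparse, as $r<2c\leq s/50$. So Lemma~\ref{lem:decomp} with $w=0$ gives $c$ disjoint layers, of which we keep two, $A$ and $B$. Let $w$ and the router $W$ be given by Lemma~\ref{lem:router}. Apply Lemma~\ref{lem:decomp} again to partition $V\setminus W$ into layers $X_1,\ldots,X_{c-w}$. By Lemma~\ref{lem:matching}, there is a perfect matching between each two consecutive terms of
\[
A,\ X_1,\ \ldots,\ X_{c-w},\ B.
\]
Together these matchings form $m$ paths from $A$ to $B$ which partition $(V\setminus W)\cup A\cup B$. By Lemma~\ref{lem:close}, the graph $G$ is Hamiltonian.
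\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LMSS}]
We have $\eps\geq k^{-1/121}$. If $n\geq2k+1$, then a $(1/2+\eps)$-subgraph of $C_n^k$ has minimum degree at least $k+2\eps k\geq k+k^{3/4}\log k$, and Theorem~\ref{thm:main} applies. If $k\leq n\leq2k$, then $C_n^k$ is complete. The minimum degree is then at least $(1/2+\eps)(n-1)\geq n/2$, and Dirac's theorem applies.
\end{proof}

Section~\ref{sec:general} collects our tools. Lemmas~\ref{lem:close} and~\ref{lem:router} are proved in Section~\ref{sec:router}, Lemma~\ref{lem:matching} in Section~\ref{sec:hall}, and Lemma~\ref{lem:decomp} in Section~\ref{sec:decomp}.

\section{General lemmas}\label{sec:general}

Besides Dirac's theorem, we quote only three standard results.
\begin{itemize}
\item \emph{Hall's theorem}~\cite{Hall}. A bipartite graph with parts $X$ and $Y$ of equal size has a perfect matching if every $S\subseteq X$ has at least $\abs S$ neighbors.
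\item \emph{Hoeffding's inequality}~\cite{Hoeffding}. If $D$ is a sum of at most $M$ independent $\{0,1\}$-valued random variables and $t>0$, then $\Pr[D\leq\EE D-t]\leq\exp(-2t^2/M)$.
\item \emph{The Lov\'asz local lemma}~\cite[Chapter 5]{AS}. Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $d$ of the others. If $ep(d+1)\leq1$, then with positive probability none of them occurs.
\end{itemize}
We also need the following pigeonhole bound, as in~\cite[Lemma 3.1]{LMSS}.

\begin{lemma}\label{lem:common}
If $\dist(z,z')\leq s$, then $\abs{N(z)\cap N(z')}\geq s-1$.
\end{lemma}

\begin{proof}
At most $2k+1+s$ vertices lie within distance $k$ of $z$ or $z'$. Hence the two neighborhoods share at least $2(k+s)-(2k+1+s)=s-1$ vertices.
\end{proof}

\section{Construction of the router}\label{sec:router}

We first check that routers do their job, and then build one greedily.

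\begin{proof}[Proof of Lemma~\ref{lem:close}]
The $m$ given paths and the paths $Q_j$ partition $V$. Their endpoints are exactly the $4m$ vertices $a_j,b_j,u_j,v_j$. For each $j$, add one of the two pairs of edges
\[
\{a_ju_j,\ b_jv_j\}\qquad\text{or}\qquad\{a_jv_j,\ b_ju_j\}.
\]
Every set of choices produces a spanning union of disjoint cycles. Choose one with as few cycles as possible.

If the two edges added for some $j$ lay on different cycles, then switching to the other pair would merge these two cycles into one. So $a_j,b_j,u_j,v_j$ lie on a common cycle $Z_j$. The path $Q_j$ joins $v_j$ to $u_{j+1}$, so $Z_j=Z_{j+1}$ for every $j$. This one cycle contains all the endpoints, hence all the paths, and so it is a Hamilton cycle.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:router}]
Let $\ell=\ceil{k^{1/4}}$, so that $w=2\ell+3$. Put $\ell_0=\ell+r/2$, and $\ell_j=\ell$ for $j\neq0$. We build the paths $Q_j$ one vertex at a time, so that $Q_j$ has $2\ell_j+1$ vertices, all within distance $3k$ of $p_j$. The router will then have $2m+\sum_j(2\ell_j+1)=wm+r$ vertices.

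At any stage, let $W$ be the set of \emph{used} vertices, meaning $A\cup B$ and all vertices chosen so far. Charge $a_j$, $b_j$, and the vertices of $Q_j$ to the anchor $p_j$. Each anchor is charged at most $w$ vertices, apart from $r$ extra vertices for $p_0$, and these all lie within distance $3k$ of it. By~\eqref{eq:anchors}, every interval $I$ satisfies
\[
\abs{W\cap I}\leq w\left(\frac{\abs I+6k}{c}+1\right)+r=\frac{w\abs I}{c}+O(k^{3/4}).
\]
Thus $W$ is $w$-sparse at every stage. Moreover, an interval of at most $2k+1$ vertices contains only $O(k^{3/4})=o(s)$ used vertices. In view of Lemma~\ref{lem:common}, the following therefore hold at every stage:
\begin{enumerate}[(a)]
\item any two vertices at distance at most $s$ have an unused common neighbor;
\item there is an unused vertex within distance $s/3$ of any given vertex.
\end{enumerate}

We now build $Q_j$. By (L1) and (a), we can choose an unused common neighbor $v_j$ of $a_j$ and $b_j$, and then an unused common neighbor $u_{j+1}$ of $a_{j+1}$ and $b_{j+1}$. Since $c+r\leq s/10$, both lie in the interval $J$ of vertices within distance $k+s/5$ of $p_j$. As $\abs J\leq3k$, there are points $v_j=q_0,q_1,\ldots,q_{\ell_j}=u_{j+1}$ of $J$, not necessarily distinct, with
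\[
\dist(q_{i-1},q_i)\leq\ceil{3k/\ell}\leq s/3\qquad\text{for }1\leq i\leq\ell_j.
\]
Set $z_0=v_j$ and $z_{\ell_j}=u_{j+1}$. For each $0<i<\ell_j$ in turn, use (b) to choose an unused vertex $z_i$ within distance $s/3$ of $q_i$. Then $\dist(z_{i-1},z_i)\leq s$ for $1\leq i\leq\ell_j$, so by (a) we can join each of these pairs in turn through an unused common neighbor. This gives a path $Q_j$ from $v_j$ to $u_{j+1}$ with $2\ell_j+1$ vertices. Each vertex, when chosen, is within distance $2k+s\leq3k$ of $p_j$, as required.
\end{proof}

\section{Hall's condition}\label{sec:hall}

The next statement is a bipartite perfect matching version of Conjecture~\ref{conj}. It holds for all $m\geq1$ and $K\geq0$.

\begin{prop}\label{prop:hall}
Let $H$ be a bipartite graph with parts $X=\{x_j\colon j\in\ZZ/m\ZZ\}$ and $Y=\{y_j\colon j\in\ZZ/m\ZZ\}$ of size $m$, and let $K\geq0$ be an integer. Suppose that every edge has the form $x_jy_{j+i}$ with $\abs i\leq K$, and that $\delta(H)\geq K+1$. Then $H$ has a perfect matching.
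\end{prop}

\begin{proof}
Suppose not. By Hall's theorem, some $S\subseteq X$ has fewer than $\abs S$ neighbors. Let $T=Y\setminus N_H(S)$. Then no edge joins $S$ to $T$, and $\abs S+\abs T>m$.

Choose counting functions $\sigma,\tau\colon\ZZ\to\ZZ$ with
\[
\sigma(t)-\sigma(t-1)=\mathbf 1[x_t\in S]\qquad\text{and}\qquad\tau(t)-\tau(t-1)=\mathbf 1[y_t\in T],
\]
and define
\[
f(t)=\sigma(t)+\tau(t+K)-t\qquad\text{and}\qquad g(t)=\tau(t)+\sigma(t+K)-t.
\]
Increasing $t$ by $m$ increases both $f$ and $g$ by $\abs S+\abs T-m>0$. So there is a least integer $t$ at which $f$ or $g$ is positive. By the symmetry between $S$ and $T$, we may assume that $f(t)>0$.

Since $f(t)>f(t-1)$, we must have $x_t\in S$. The list $y_{t-K},\ldots,y_{t+K}$ has $2K+1$ entries. At least $K+1$ of them are neighbors of $x_t$, and hence are not in $T$. Thus $\tau(t+K)-\tau(t-K-1)\leq K$, and
\begin{align*}
g(t-K-1)&=\tau(t-K-1)+\sigma(t-1)-t+K+1\\
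&\geq\big(\tau(t+K)-K\big)+\big(\sigma(t)-1\big)-t+K+1=f(t)>0.
\end{align*}
This contradicts the minimality of $t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:matching}]
Let $X=\{x_0,\ldots,x_{m-1}\}$ and $Y=\{y_0,\ldots,y_{m-1}\}$ be disjoint layers, and put $K=\floor{(k+s/5)/c}$. If $x_iy_j$ is an edge of $G$, then $\dist(p_i,p_j)\leq k+s/5$ by (L1). Anchors are at least $c$ apart, so $i$ and $j$ are at distance at most $K$ in $\ZZ/m\ZZ$. By (L2), each vertex of either layer has more than $K$ neighbors in the other. Proposition~\ref{prop:hall} now gives the matching.
\end{proof}

\section{Layer decomposition}\label{sec:decomp}

It remains to find the layers. We cut $V\setminus W$ into blocks and give each layer one random vertex from each block.

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Let $U=V\setminus W$ and $h=c-w$, so that $\abs U=mh$ and $c/2\leq h\leq c$. List $U$ in increasing order, and cut the list into consecutive blocks $U_0,\ldots,U_{m-1}$ of size $h$.

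We first show that each $z\in U_j$ is within distance $s/10$ of $p_j$. Let $I=\{0,\ldots,z-1\}$. Sparseness of $W$, applied to $I$ and to its complement, gives
\[
\frac{wz}{c}+\frac s{50}\geq\abs{W\cap I}\geq wm+r-\frac{w(n-z)}{c}-\frac s{50}\geq\frac{wz}{c}-\frac s{50}.
\]
So $\abs{U\cap I}$ differs from $hz/c$ by at most $s/50$. It also differs from $jh$ by less than $h$, because $z\in U_j$. Therefore
\[
\abs{z-jc}\leq\frac ch\left(h+\frac s{50}\right)\leq c+\frac s{25}\leq\frac s{10}.
\]

Independently for each $j$, label $U_j$ by a uniformly random bijection to $\{1,\ldots,h\}$. Let $X_i$ be the set of vertices with label $i$. These sets partition $U$, and we have just shown that each satisfies (L1).

Fix $z\in V$ and a label $i$, and let $D=\abs{N(z)\cap X_i}$. By sparseness, the number of neighbors of $z$ in $W$ is at most $w(2k+1)/c+s/50\leq s/10$. Hence
\[
\EE D=\frac{\abs{N(z)\cap U}}{h}\geq\frac{k+9s/10}{c}.
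\]
The blocks contribute independently to $D$, and each contributes $0$ or $1$. A block $U_j$ can meet $N(z)$ only if $\dist(p_j,z)\leq k+s/10$, which by~\eqref{eq:anchors} holds for at most $3\sqrt k$ indices $j$. Let $\mathcal E_{z,i}$ be the event that $D<(k+s/2)/c$. Hoeffding's inequality gives
\[
\Pr[\mathcal E_{z,i}]\leq\exp\left(-\frac{2\,(2s/(5c))^2}{3\sqrt k}\right)=\exp\big(-\Omega(\log^2k)\big)\leq k^{-3}.
\]
The event $\mathcal E_{z,i}$ is determined by the labelings of the blocks meeting $N(z)$. No block meets both $N(z)$ and $N(z')$ when $\dist(z,z')>3k$. So each event is mutually independent of all but at most $(6k+1)h\leq k^2$ others. By the local lemma, there is a labeling for which none of the events occurs. Then every $X_i$ also satisfies (L2), and $X_1,\ldots,X_h$ are the required layers.
\end{proof}

\end{document}
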